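\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[section]

\title{A short proof of the analog of Dirac's Theorem\\ for 2-connected hypergraphs of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Dirac, the circumference of a $2$-connected graph with $n$ vertices and minimum degree $k$ is at least $\min\{2k,n\}$. Kostochka, Luo and McCourt showed that for $3\le k\le r+1$, a $2$-connected $r$-uniform hypergraph $H$ with $n$ vertices and minimum degree at least $k$ has a Berge cycle of length at least $\min\{2k,n,|E(H)|\}$. We give a short proof of their theorem for the whole range of parameters. It works with an arbitrary longest cycle and a suitably rooted longest path. For $r\ge3$, the only outside results it needs are the theorems of Menger and Hall.
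\end{abstract}

\section{Introduction and Results}

\subsection{Terminology and earlier results for graphs}

A \emph{hypergraph} $H$ consists of a finite set $V(H)$ of \emph{vertices} and a set $E(H)$ of subsets of $V(H)$, called \emph{edges}; in particular, no edge is repeated. If all edges have size $r$, then $H$ is an \emph{$r$-graph}. The \emph{degree} of a vertex counts the edges in which it lies, and $\delta(H)$ is the smallest degree in $H$.

The model for all results discussed here is the following theorem from 1952.

\begin{thm}[Dirac~\cite{D}]\label{dirac}
Every $2$-connected graph with $n$ vertices and minimum degree at least $k$ has a cycle of length at least $\min\{2k,n\}$.
\end{thm}

In bipartite graphs, the bound can be nearly doubled.

\begin{thm}[Jackson~\cite{J}]\label{jackson}
Let $G$ be a $2$-connected bipartite graph with parts $A$ and $B$, where $|A|\ge|B|$. If all degrees in $A$ are at least $a$ and all degrees in $B$ are at least $b$, then $G$ has a cycle of length at least $2\min\{|B|,a+b-1,2a-2\}$.
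\end{thm}

\subsection{Terminology and earlier results for uniform hypergraphs}

The \emph{incidence graph} $I_H$ is the bipartite graph with parts $V(H)$ and $E(H)$ in which $v$ is adjacent to $e$ when $v\in e$. We call $H$ \emph{$2$-connected} if $I_H$ is $2$-connected. A \emph{Berge cycle of length $c$} is a cycle $C=v_1,e_1,\dots,v_c,e_c,v_1$ of $I_H$, where $V(C)=\{v_1,\dots,v_c\}\subseteq V(H)$ and $E(C)=\{e_1,\dots,e_c\}\subseteq E(H)$. Its indices are read modulo $c$. A \emph{Berge path} is a path $P$ of $I_H$ with both ends in $V(H)$, and $V(P)$ is the set of vertices of $H$ on it. The greatest length of a Berge cycle in $H$ is denoted by $c(H)$.

Kostochka, Luo and McCourt determined the minimum degree that forces $c(H)=n$ in an $n$-vertex $r$-graph~\cite{KLM1}. For $2$-connected $r$-graphs and $n\ge k\ge r+2\ge5$, they showed in~\cite{KLM2} that $\delta(H)>\binom{k-1}{r-1}$ forces $c(H)\ge\min\{2k,n\}$. For $k\le r$, Theorem~\ref{jackson} applied to $I_H$ shows that $\delta(H)\ge k$ forces $c(H)\ge\min\{2k-2,n,|E(H)|\}$.

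\subsection{The main result and outline of the paper}

We give a new proof of the following theorem.

\begin{thm}[Kostochka, Luo and McCourt~\cite{KLM3}]\label{main}
Suppose $3\le k\le r+1\le n$. Then every $2$-connected $r$-graph $H$ with $n$ vertices and $\delta(H)\ge k$ satisfies $c(H)\ge\min\{2k,n,|E(H)|\}$.
\end{thm}

The only earlier proof we know of is the one in~\cite{KLM3}. It studies two kinds of lollipops, cycle-path pairs and cycle-cycle pairs, ranked by up to five rules, and it also uses the hamiltonicity theorem of~\cite{KLM1}. Two changes let us do without all of this.

First, we root the path at an \emph{edge} of the cycle whenever possible, and we show that its far end also lies in an edge of the cycle. The path can then be reversed, so one structure suffices. Second, we use Hall's Theorem to represent different edges by different vertices of the cycle. Such representatives are automatically nonconsecutive, so no tie-breaking rules are needed. As a result, our lemmas hold for \emph{every} longest cycle and can be reapplied after any exchange of vertices or edges.

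Several ingredients come from~\cite{KLM3}. Our stems are a variant of its lollipops. We also borrow the separate treatment of long and short paths, the counting of arcs, the comparison of the last edge of the path with the root edge, and the counting and exchange of chords. Sections~\ref{sec6} and~\ref{sec7} and the deduction of Theorem~\ref{main} streamline Section~6 of that paper. Rerouting a path through all neighbors of its end goes back to Dirac~\cite{D}, and rotations are those of P\'osa~\cite{Po}.

In Section~\ref{sec2} we state four lemmas and deduce Theorem~\ref{main}. Section~\ref{sec3} collects simple tools, and Sections~\ref{sec4}--\ref{sec7} prove the lemmas in order.

\section{Setup and main lemmas}\label{sec2}

For $r=2$, Theorem~\ref{main} is a case of Theorem~\ref{dirac}. So let $r\ge3$, and suppose that $H$ is a counterexample:
\[
c:=c(H)\le 2k-1,\qquad c<n,\qquad c<|E(H)|.
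\]
Note that any two edges of $H$ together contain at least $r+1\ge k$ vertices.

Let $G=I_H$. The words \emph{vertex} and \emph{edge} always refer to $H$, and both are called \emph{nodes} of $G$. From now on, lengths are measured in $G$. The part of a path $P$ between nodes $a$ and $b$ is $P[a,b]$.

Throughout, $C=v_1,e_1,\dots,v_c,e_c,v_1$ is an \emph{arbitrary} longest cycle of $G$. Its length is $2c\le4k-2$. The \emph{distance} between two nodes of $C$ is measured along $C$. For a vertex $x\notin V(C)$, let
\[
B(x)=\{e\in E(C): x\in e\}.
\]
Such a vertex is \emph{isolated} if it lies in no edge off $C$. A \emph{chord} is an edge off $C$ that is a subset of $V(C)$. An \emph{interval} is a proper subset of $E(C)$ of the form $\{e_i,e_{i+1},\dots,e_j\}$.

Call a component $D$ of $G-C$ \emph{large} if it contains at least two vertices. For a large $D$, a \textbf{stem} is a Berge path $P=u_1,f_1,u_2,\dots,f_{\ell-1},u_\ell$ of the following kind.
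\begin{itemize}
\item If some vertex of $D$ lies in an edge of $C$, we require that $P$ is contained in $D$ and $B(u_1)\ne\emptyset$. Any edge in $B(u_1)$ may serve as the \emph{root} of $P$.
\item Otherwise, we require that $u_1\in V(C)$ and that the rest of $P$ is contained in $D$. The \emph{root} is $u_1$.
\end{itemize}
In both cases a longest stem of $D$ has $\ell\ge2$.

\begin{lemma}\label{L1}
If $D$ is a large component of $G-C$, then the last vertex of every longest stem of $D$ lies in an edge of $C$.
\end{lemma}

\begin{lemma}\label{L2}
No component of $G-C$ is large. In particular, an edge off $C$ contains at most one vertex off $C$.
\end{lemma}

\begin{lemma}\label{L3}
A vertex off $C$ lies in at most one edge off $C$.
\end{lemma}

\begin{lemma}\label{L4}
Every vertex $x$ off $C$ is isolated, and $B(x)$ is an interval. Moreover, $C$ has a chord, and it has at least four chords if $r=k-1$.
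\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a vertex $x\notin V(C)$. By Lemma~\ref{L4}, we may assume $B(x)=\{e_1,\dots,e_m\}$ with $k\le m<c$. Let $F=\{v_{m+1},\dots,v_c,v_1\}$, so that $|F|=c-m+1\le k\le r+1$. For $2\le i\le m$, replacing $v_i$ by $x$ gives a longest cycle with the same edges. By Lemma~\ref{L4} for that cycle, $v_i$ lies in no edge off $C$. Hence every edge off $C$ is a subset of $F$.

By Lemma~\ref{L4} again, either $|F|=r$ and $F$ is a chord, or $|F|=r+1=k$ and there are four chords, each missing a different vertex of $F$. In both cases, for each $m<j\le c$, some chord contains $v_j$ and $v_{j+1}$. Using it instead of $e_j$ gives a longest cycle with the same $B(x)$ and $F$, so the previous paragraph shows that $e_j\subseteq F$. Thus $F$ contains $|F|-1$ edges of $C$ besides the chords. This makes at least $r$ edges if $|F|=r$, and at least $r+4$ edges if $|F|=r+1$. Both numbers exceed $\binom{|F|}{r}$, a contradiction.
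\end{proof}

\section{Simple properties of longest cycles and stems}\label{sec3}

An \emph{ear} is a path of $G$ of length at least $2$ whose ends are on $C$ and whose inner nodes are not.

\begin{claim}\label{ear}
(a) The ends of an ear of length $t$ are at distance at least $t$.

(b) An ear passes through at most $k$ vertices, and through at most $k-1$ inner vertices. The same bounds hold for edges.

(c) Let $g\ne g'$ be edges in one component of $G-C$. If $v\in g$ and $v'\in g'$ are distinct vertices of $C$, then they are at distance at least $4$.
\end{claim}

\begin{proof}
If (a) fails, then the ear can replace a shorter arc of $C$. So an ear has length at most $c\le2k-1$ and has at most $2k$ nodes, which gives (b). In (c), a path from $g$ to $g'$ in the component extends to an ear of length at least $4$ from $v$ to $v'$.
\end{proof}

\begin{claim}\label{arcs}
Let $A\ne A'$ be sets of $t$ nodes of $C$ each, and let $\gamma=|A\cap A'|$. Among the $2t-\gamma$ arcs into which $A\cup A'$ cuts $C$, at least $\gamma+2$ join a node of $A$ to a node of $A'$.
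\end{claim}

\begin{proof}
Orient $C$. The $\gamma$ arcs that start in $A\cap A'$ qualify. Since $A-A'$ is a nonempty proper subset of $A\cup A'$, some arc starts in $A-A'$ and ends in $A'$. Likewise, some arc starts in $A'-A$ and ends in $A$.
\end{proof}

\begin{claim}\label{cross}
Let $x\notin V(C)$ be a vertex and let $i\ne j$. There are no three distinct edges $h,h',h''$, each off $C$ or in $\{e_i,e_j\}$, with $\{x,v_i\}\subseteq h$, $\{x,v_j\}\subseteq h'$ and $\{v_{i+1},v_{j+1}\}\subseteq h''$. The same holds for the reverse orientation of $C$.
\end{claim}

\begin{proof}
Otherwise the cycle $x,h,v_i,e_{i-1},\dots,v_{j+1},h'',v_{i+1},e_{i+1},\dots,v_j,h',x$ is longer than $C$.
\end{proof}

For a set $T$ of nodes, a \emph{$C$--$T$ path} meets $C$ exactly in its first node and $T$ exactly in its last node; it may be a single node. The next claim is a standard refinement of Menger's Theorem (see~\cite{Pe}).

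\begin{claim}\label{menger}
If $|T|\ge2$ and some $C$--$T$ path $L$ ends at $a$, then there are two disjoint $C$--$T$ paths, one of which ends at $a$.
\end{claim}

\begin{proof}
As $G$ is $2$-connected, Menger's Theorem gives disjoint $C$--$T$ paths $L_1,L_2$. Follow $L$ back from $a$ to the first node $z$ of $C\cup L_1\cup L_2$. If $z$ is on some $L_i$, replace the part of $L_i$ from $z$ onward by $L[z,a]$. Otherwise replace $L_1$ by $L$.
\end{proof}

For the next two claims, let $P=u_1,f_1,\dots,u_\ell$ be a longest stem of a large component $D$. An edge is \emph{spare} for $P$ if it contains $u_\ell$ and is on neither $C$ nor $P$. Spare edges belong to $D$.

\begin{claim}\label{stem}
(a) No ear passes through $k$ vertices of $P$.

(b) If $g$ is spare, then each vertex of $g-V(P)$ is on $C$, at distance at least $2\ell$ from the root. The distance is at least $2\ell+1$ if the root is an edge.

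(c) Let $i<\ell$, and let $h$ be $f_i$ or a spare edge. If $\{u_i,u_\ell\}\subseteq h$, then the \emph{rotation} $P[u_1,u_i],h,P[u_\ell,u_{i+1}]$ is a longest stem from $u_1$ to $u_{i+1}$.
\end{claim}

\begin{proof}
If the root is an edge, an ear violating (a) has $k$ inner vertices. If the root is $u_1$, then no edge of $C$ has a neighbor in $D$, so both ends of the ear are vertices. One of them is not on $P$, so the ear has $k+1$ vertices. Both cases contradict Claim~\ref{ear}(b).

In (b), a vertex of $g-V(P)$ off $C$ would extend $P$. A vertex of $g-V(P)$ on $C$ is joined to the root by an ear through $P$ and $g$, which has the stated length. Part (c) is immediate.
\end{proof}

If the set $V(P)$ happens to be a spare edge, we can use it in place of $f_1$. So whenever only the sequence $u_1,\dots,u_\ell$ matters, we may assume that
\begin{equation}\label{normal}
\mbox{\em $V(P)$ is not a spare edge.}
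\end{equation}
Recall Hall's Theorem~\cite{Ha}: a finite family of sets has distinct representatives if, for every $t$, any $t$ of the sets together contain at least $t$ elements.

\begin{claim}\label{hall}
If $s=k-\ell\ge1$ and \eqref{normal} holds, then every family of at most $s$ spare edges has distinct representatives in $V(C)-V(P)$.
\end{claim}

\begin{proof}
Since $\ell\le r$, each spare edge has a vertex outside $V(P)$ by~\eqref{normal}. Two spare edges together have at least $k-\ell=s$ such vertices. Now apply Hall's Theorem and Claim~\ref{stem}(b).
\end{proof}

\section{Proof of Lemma~\ref{L1}: longest stems end in edges of the cycle}\label{sec4}

Let $P=u_1,f_1,\dots,u_\ell$ be a longest stem, write $u=u_\ell$, and suppose that $B(u)=\emptyset$. Then every edge containing $u$ is spare or on $P$.

\medskip
\textbf{Case 1:} $s=k-\ell\ge1$. We may assume~\eqref{normal}. There are at least $k-(\ell-1)=s+1$ spare edges; choose $g_0,\dots,g_s$ among them. It suffices to find $s+1$ vertices of $C$ that represent distinct edges of $D$ and are at distance at least $2\ell$ from the root. Indeed, these vertices and the root cut $C$ into $s+2$ arcs, and Claim~\ref{ear}(c) gives $2c\ge2\cdot2\ell+4s=4k$, a contradiction.

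If $g_0,\dots,g_s$ have distinct representatives outside $V(P)$, we are done by Claim~\ref{stem}(b). Otherwise, by Claim~\ref{hall}, Hall's condition fails for the whole family. So $K=V(P)\cup g_0\cup\dots\cup g_s$ has at most $\ell+s=k$ vertices. It follows that $K=g_0\cup g_1$ and $|K|=k=r+1$.

Only $k-1$ of the $r$-subsets of $K$ contain $u$, so some edge $h$ contains $u$ and a vertex $w\notin K$. Either $h$ is spare, or $h=f_i$ for some $i$. In the latter case $g_0$ or $g_1$ contains $u_i$, and $h$ is spare for the corresponding rotation of $P$. By Claim~\ref{stem}(b), $w$ is on $C$ at distance at least $2\ell$ from the root. Now $w$ and the representatives of $g_1,\dots,g_s$ from Claim~\ref{hall} are as required.

\medskip
\textbf{Case 2:} $\ell\ge k$. Let $S$ consist of the spare edges, together with $f_{\ell-1}$ if some spare edge contains $u_{\ell-1}$. Each edge in $S$ is spare for a stem with vertices $u_1,\dots,u_\ell$. Since $2\ell>c$, Claim~\ref{stem}(b) shows that it is a subset of $V(P)$.

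Let $N$ consist of the edges of $P$ that contain $u$ and the vertices other than $u$ that lie in edges of $S$. Let $a$ be the first node of $N$ on $P$, and let $T$ consist of $S$ and the nodes of $P[a,u]$. Apply Claim~\ref{menger} to the path from the root to $a$ along $P$. We get disjoint $C$--$T$ paths $L_a$ and $L_b$, ending at $a$ and at some node $b\ne a$.

No node of $T-a$ is on $C$, so $b$ has a neighbor outside $T$. But all neighbors of $u$ and of the edges in $S$ belong to $T$. Hence $b\notin S$, and $b$ is an inner node of $P[a,u]$. Let $a'$ be the last node of $N$ strictly before $b$ on $P$, and form the ear
\[
R=L_a,\ P[a,a'],\ P[u,b],\ L_b .
\]
Here we pass from $a'$ to $u$ directly if $a'$ is an edge, and through an edge of $S$ if $a'$ is a vertex. If this edge of $S$ is $f_{\ell-1}$, then in $P[u,b]$ we replace $f_{\ell-1}$ by a spare edge containing $u_{\ell-1}$.

The ear $R$ passes through $u$ and all of $N$. If $S=\emptyset$, then $R$ has at least $k$ inner edges. If $|S|\ge2$, then $R$ passes through at least $k$ vertices of $P$. Both are impossible, so $S=\{g\}$, where $g$ is spare and $u_{\ell-1}\notin g$. As $R$ passes through the $r\ge k-1$ vertices of $g$, it avoids $u_{\ell-1}$ by Claim~\ref{stem}(a). Thus $b=f_{\ell-1}$.

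Now consider the ear $R'=L_a,P[a,b],L_b$. It passes through all of $N$. Since $g-u\subseteq\{u_1,\dots,u_{\ell-2}\}$, it also passes through $u_{\ell-2}$, $f_{\ell-2}$ and $u_{\ell-1}$. By Claim~\ref{stem}(a), the only vertices of $P$ on $R'$ are $u_{\ell-1}$ and those of $g-u$, so $u_{\ell-2}\in g$. The set $N$ contains at least $k-1$ edges, and by Claim~\ref{ear}(b) these are the only inner edges of $R'$, so $u\in f_{\ell-2}$. We can therefore insert $g,u$ into $R'$ between $u_{\ell-2}$ and $f_{\ell-2}$. The new ear contradicts Claim~\ref{stem}(a). \qed

\section{Proof of Lemma~\ref{L2}: there are no large components}\label{sec5}

Suppose $D$ is a large component. By Lemma~\ref{L1}, some vertex of $D$ lies in an edge of $C$. So stems are contained in $D$ and rooted at edges. By the same lemma, \emph{the reverse of a longest stem is a longest stem}.

\begin{claim}\label{same}
Every longest stem $P=u_1,f_1,\dots,u_\ell$ satisfies $B(u_1)=B(u_\ell)$ and $|B(u_1)|\ge k-\ell$.
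\end{claim}

\begin{proof}
Take any $e\in B(u_\ell)$ and $e'\in B(u_1)$. If $\ell\ge k$, then $e=e'$, since otherwise the ear $e',P,e$ contradicts Claim~\ref{stem}(a). So let $s=k-\ell\ge1$, and assume~\eqref{normal}.

Let $\mathcal E_0$ consist of the spare edges containing $u_1$, or of $s$ of them if there are more than $s$. Each end of $P$ lies in at least $s+1$ edges off $P$. So we can choose families $\mathcal E\supseteq\mathcal E_0\cup\{e\}$ and $\mathcal E'\supseteq\mathcal E_0\cup\{e'\}$, each of $s+1$ edges off $P$, whose members contain $u_\ell$ and $u_1$, respectively.

We define a map $\phi$ from $\mathcal E\cup\mathcal E'$ to the nodes of $C$ that is injective on each of the two families. For $h\in E(C)$, put $\phi(h)=h$. On $\mathcal E_0$, use the representatives from Claim~\ref{hall}. Each remaining edge $h$ is spare for $P$ or for its reverse, and contains only one end of $P$. So it belongs to only one family and has at least $r-(\ell-1)\ge s$ vertices on $C$. As each family has at most $s$ edges off $C$, we can choose $\phi(h)\in h\cap V(C)$ greedily.

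Let $A=\phi(\mathcal E)$ and $A'=\phi(\mathcal E')$. Distinct nodes $a\in A$ and $a'\in A'$ come from distinct edges, so they are joined by an ear containing $P$. Hence
\begin{equation}\label{far}
\mbox{\em their distance is at least $2\ell$ plus the number of vertices among $a,a'$.}
\end{equation}
All nodes of $A\cup A'$ have neighbors in $D$, so any two of them are at distance at least $2$ by Claim~\ref{ear}(a). If $A\ne A'$, then Claim~\ref{arcs} gives
\[
2c\ge2(2s+2-\gamma)+(2\ell-2)(\gamma+2)=4k+(2\ell-4)\gamma\ge4k,
\]
a contradiction. So $A=A'$, and in particular $e\in B(u_1)$. By symmetry, $B(u_1)=B(u_\ell)$.

If $A$ contains $\nu$ vertices, then \eqref{far} gives $2c\ge2\ell(s+1)+2\nu\ge4\ell+4(s-1)+2\nu=4k-4+2\nu$. Thus $\nu\le1$, and $A$ contains at least $s$ edges of $B(u_1)$.
\end{proof}

Fix a longest stem $P=u_1,f_1,\dots,u_\ell$, let $B=B(u_1)=B(u_\ell)$, and fix $e\in B$. By Claim~\ref{same},
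\begin{equation}\label{ends}
\mbox{\em every longest stem that starts at $u_1$ or $u_\ell$ ends at a vertex of $e$.}
\end{equation}
Any two edges in $B$ are joined by an ear through $P$, so they are at distance at least $2\ell\ge4$. Note also that $e$ has at most $r-2$ vertices off $C$.

\begin{claim}\label{two}
If two vertices of $C$ are each at distance at least $d\ge3$ from every edge in $B$, then $2c\ge4|B|+2d-2$.
\end{claim}

\begin{proof}
The set $B$ cuts $C$ into $|B|$ arcs of length at least $4$. If the two vertices are on the same arc, then $2c\ge4(|B|-1)+2d+2$. Otherwise $2c\ge4(|B|-2)+4d$, which is no smaller.
\end{proof}

Suppose $g$ is a spare edge. By rotation and~\eqref{ends}, $u_{i+1}\in e$ whenever $u_i\in g$ and $i<\ell$. Also $u_1\in e$, so $|g\cap V(P)|\le|e-V(C)|\le r-2$. By Claim~\ref{stem}(b), $g$ has two vertices on $C$ to which Claim~\ref{two} applies with $d=2\ell+1$. Then $2c\ge4(|B|+\ell)\ge4k$ by Claim~\ref{same}, a contradiction. Therefore
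\begin{equation}\label{nospare}
\mbox{\em every edge containing $u_\ell$ is in $B$ or on $P$; in particular, $|B|+\ell-1\ge k$.}
\end{equation}

Next suppose that $f_{\ell-1}-V(C)\subseteq e$. Then $f_{\ell-1}$ has two vertices on $C$. Each is joined to every edge in $B$ by an ear of length $2\ell-1$ through $P[u_1,f_{\ell-1}]$. So Claim~\ref{two} and~\eqref{nospare} give $2c\ge4(|B|+\ell-1)\ge4k$, again a contradiction.

Hence some vertex of $f_{\ell-1}-V(C)$ is not in $e$. It is on $P$, since otherwise it could replace $u_\ell$, contrary to~\eqref{ends}. Call it $u_j$, where $1<j<\ell$. By~\eqref{ends}, no rotation of $P$ or of its reverse ends at $u_j$. So
\begin{equation}\label{miss}
u_\ell\notin f_{j-1}\qquad\mbox{and}\qquad u_1\notin f_j .
\end{equation}
With~\eqref{nospare}, this gives $|B|+\ell-2\ge k$. If $|B|\ge2$, then $2c\ge2\ell|B|\ge4\ell+4(|B|-2)\ge4k$. Thus $B=\{e\}$.

Since $G-e$ is connected, it has a path $L$ from $C-e$ to a node $b$ of $P$, with no inner node on $C$ or $P$. Both \eqref{nospare} and \eqref{miss} also hold for the reverse of $P$, so we may assume that $b$ is on $P[u_1,u_j]$. Let $Q$ be the path $e,P$, and let $a$ be the last edge of $Q$ strictly before $b$ that contains $u_\ell$. By~\eqref{nospare}, the ear
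\[
Q[e,a],\ Q[u_\ell,b],\ L
\]
passes through all edges containing $u_\ell$. The node that follows $u_j$ on this ear is $f_{j-1}$ or an edge off $Q$, and in both cases it does not contain $u_\ell$. So the ear passes through at least $k+1$ edges, contradicting Claim~\ref{ear}(b). \qed

\section{Proof of Lemma~\ref{L3}: an outside vertex lies in at most one outside edge}\label{sec6}

Say that $e_{i-1}$ and $e_i$ \emph{flank} $v_i$. For any vertex $x\notin V(C)$, Claim~\ref{ear}(a) shows that
\begin{equation}\label{flank}
\mbox{\em if an edge $g$ off $C$ contains $x$, then no edge in $B(x)$ flanks a vertex of $g$.}
\end{equation}

Suppose $x\notin V(C)$ lies in two edges $g,g'$ off $C$. By Lemma~\ref{L2}, $g-x$ and $g'-x$ are distinct $(r-1)$-subsets of $V(C)$. Apply Claim~\ref{arcs} to them. Each of the $2(r-1)-\gamma$ arcs has an edge that flanks one of its ends, and by Claim~\ref{ear}(c) at least $\gamma+2$ arcs have two such edges. So \eqref{flank} gives $2r+|B(x)|\le c\le2k-1$. Hence $r=k-1$ and $|B(x)|\le1$.

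Choose $k-|B(x)|$ edges off $C$ that contain $x$. They meet $V(C)$ in distinct sets of size $k-2$. Any two such sets cover at least $k-1$ vertices, and any $k$ cover at least $k$ vertices. By Hall's Theorem, the chosen edges have distinct representatives in $V(C)$. No two representatives are consecutive, by Claim~\ref{ear}(c), so \eqref{flank} gives
\[
2(k-|B(x)|)+|B(x)|\le c\le 2k-1.
\]
Thus $|B(x)|=1$ and $c=2k-1$. Relabel $C$ so that $B(x)=\{e_c\}$. The representatives must then be $v_2,v_4,\dots,v_{c-1}$. Let $g_2,g_4,\dots,g_{c-1}$ be the edges they represent.

Fix an odd $i$ with $1<i<c$. Replacing $e_{i-1},v_i,e_i$ by $g_{i-1},x,g_{i+1}$ gives a longest cycle $C'$. The vertex $v_i$ is off $C'$ and lies in two edges off $C'$. So, by what we have just proved, it lies in one edge of $C'$.

This edge is not $g_{i-1}$ or $g_{i+1}$, by Claim~\ref{ear}(c). It is not an $e_j$ with $j$ even, by Claim~\ref{cross} with $(h,h',h'')=(g_{i-1},g_j,e_j)$. It is not an $e_j$ with $j<c$ odd, by the reversed form of Claim~\ref{cross} with $(h,h',h'')=(g_{i+1},g_{j+1},e_j)$. So $v_i\in e_c$. Therefore $e_c$ contains the $k$ vertices $v_1,v_3,\dots,v_c$, contradicting $r=k-1$. \qed

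\section{Proof of Lemma~\ref{L4}: outside vertices are isolated}\label{sec7}

Since $c<n$, the lemma follows from the next two claims.

\begin{claim}\label{interval}
Suppose $x\notin V(C)$ is isolated. Then $C$ has a chord, $C$ has at least four chords if $r=k-1$, and $B(x)$ is an interval.
\end{claim}

\begin{proof}
Let $B=B(x)$, $B^-=\{v_i:e_i\in B\}$ and $B^+=\{v_{i+1}:e_i\in B\}$. These sets have size at least $k$. By Claim~\ref{cross},
\begin{equation}\label{chord}
\mbox{\em a chord has at most one vertex in $B^+$ and at most one vertex in $B^-$.}
\end{equation}

As $c<|E(H)|$, there is an edge $g$ off $C$. If $g$ is a chord, then \eqref{chord} gives $c\ge k+r-1$. Otherwise $g$ consists of a vertex $x'$ off $C$ and $r-1$ vertices of $C$. By Lemma~\ref{L3}, $|B(x')|\ge k-1$. By~\eqref{flank}, the vertices of $g-x'$ are flanked by at least $r$ further edges of $C$. So again $c\ge k+r-1$. Consequently $r\le k$ and $n\ge k+r$.

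By Lemma~\ref{L3}, and because $x$ is isolated, at most $n-c-1$ edges off $C$ are not chords. Summing degrees gives $r|E(H)|\ge kn$. So the number of chords is at least
\[
|E(H)|-c-(n-c-1)\ \ge\ 1+\frac{(k-r)n}{r}.
\]
This is at least $1$, and it exceeds $3$ if $r=k-1$.

Since there is a chord, \eqref{chord} shows that $B\ne E(C)$. Suppose $B$ consists of $q\ge2$ maximal intervals. Then $U=V(C)-(B^+\cup B^-)$ has $c-|B|-q\le k-3\le r-2$ vertices. By~\eqref{chord}, equality holds throughout, so $q=2$ and $r=k-1$. Moreover, each chord consists of $U$, one of the two vertices of $B^+-B^-$, and one of the two vertices of $B^--B^+$. There are four sets of this form, so all four are chords.

Take any $e_j\notin B$. Since $v_j\notin B^-$ and $v_{j+1}\notin B^+$, one of the four chords contains $v_j$ and $v_{j+1}$. Use it in place of $e_j$. For the new longest cycle, $x$ is still isolated and $B^+$, $B^-$, $U$ are unchanged. So all four sets are chords of the new cycle as well. But one of them is an edge of that cycle, a contradiction.
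\end{proof}

\begin{claim}
Every vertex $x\notin V(C)$ is isolated.
\end{claim}

\begin{proof}
Otherwise, by Lemmas~\ref{L2} and~\ref{L3}, $x$ lies in exactly one edge $g$ off $C$, and $g-x\subseteq V(C)$. In particular, $|B(x)|\ge k-1$.

Suppose $g$ contains consecutive vertices $v_i,v_{i+1}$. By~\eqref{flank}, $x$ lies in none of $e_{i-1},e_i,e_{i+1}$. Replace $e_i$ by $g$. For the new longest cycle, $x$ is isolated, but the edges containing $x$ do not form an interval. This contradicts Claim~\ref{interval}.

So the vertices of $g-x$ are flanked by $2(r-1)$ edges, and \eqref{flank} gives $2(r-1)+(k-1)\le c\le2k-1$. Then $2r\le k+2\le r+3$. Hence $r=3$, $k=4$ and $c=7$, and $B(x)$ consists of the three edges that flank neither vertex of $g-x$. These form at most two intervals, so $e_{i-1},e_i\in B(x)$ for some $i$.

The third edge of $B(x)$ consists of $x$ and the two vertices it flanks, so it does not contain $v_i$. If $v_j\in g$, then $v_i\notin e_j$ by Claim~\ref{cross} with $(h,h',h'')=(e_{i-1},g,e_j)$, and symmetrically $v_i\notin e_{j-1}$. Thus $v_i$ lies in only two edges of $C$, and hence in at least two edges off $C$. Replacing $v_i$ by $x$ gives a longest cycle with the same edges, and this cycle violates Lemma~\ref{L3}.
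\end{proof}

This completes the proofs of Lemma~\ref{L4} and Theorem~\ref{main}.

\section{Concluding remarks}

1. Lemmas~\ref{L1}--\ref{L3} use only the assumption $c<2k$. The assumptions $c<n$ and $c<|E(H)|$ serve only to provide a vertex and an edge off $C$ at the end of the proof.

\medskip\noindent
2. It is asked in~\cite{KLM3} whether $\delta(H)\ge k-1$ suffices in Theorem~\ref{main} when $4\le k\le r$. The argument given here does not settle this question.

\end{document}
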